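\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\PB}{\mathbf{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ve}{\epsilon}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[stat]{Definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the almost sure noise excitability of the continuous Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
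We consider the equation $\partial_t u=\frac12\Delta u+\lambda u\circ\dot W$ on $\R^d$, where $\dot W$ is white in time and has an arbitrary finite spectral measure in space. We determine the almost sure Lyapunov exponent for every $\lambda$, up to constants that depend only on $d$. If the noise has spatial H\"older order $\alpha$, the exponent grows like $\lambda^{2/(1+\alpha)}$, $\lambda^{4/3}\log\lambda$ or $\lambda^{4/3}$ according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$, and we obtain asymptotic equivalents in all three regimes. This closes the gap in the bounds of Florescu and Viens \cite{FV} and of Bezerra, Tindel and Viens \cite{BTV}. The method uses a Dirichlet heat kernel estimate from Foondun and Joseph \cite{FJ}, and it gives the same orders of growth under Dirichlet boundary conditions.\\

\noindent{\it Running Title:} Almost sure noise excitability.
\end{abstract}

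\section{Introduction}

This paper is about the way in which the growth rate of a typical solution of a stochastic heat equation depends on the strength of the noise. Let $d\geq1$ and consider
\begin{equation}\label{eq:pam}
\left|\begin{split}
&\partial_t u_t(x)=\frac12\Delta u_t(x)+\lambda u_t(x)\circ\dot W(t,x),\qquad t>0,\ x\in\R^d,\\
&u_0(x)=1.
\end{split}\right.
\end{equation}
The number $\lambda>0$ is the noise level, the product is in the sense of Stratonovich, and $W$ is a centred Gaussian field with
\[
\E[W(t,x)W(s,y)]=(t\wedge s)\,Q(x-y),\qquad Q(x)=\int_{\R^d}\cos(\xi\cdot x)\,\mu(\d\xi).
\]
Our only standing assumption is that $\mu$ is a finite symmetric measure. Spatial regularity is measured by
\[
\delta(x)^2:=2\big(Q(0)-Q(x)\big).
\]
We say that the noise has {\it order} $\alpha\in(0,1]$ if $\delta(x)/|x|^\alpha$ stays between two positive constants near the origin.

As is customary, the solution is given by the Feynman--Kac formula
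\begin{equation}\label{FK}
u_t(x)=\EB_x\exp\Big(\lambda\int_0^tW(\d s,B_{t-s})\Big),
\end{equation}
where $\EB_x$ averages over an independent Brownian motion $B$ started at $x$; see \cite{CV,FV}. The It\^o solution differs from $u_t$ by the factor $e^{-\lambda^2Q(0)t/2}$.

\begin{definition}
The {\it almost sure Lyapunov exponent} of \eqref{eq:pam} is
\[
\gamma(\lambda):=\lim_{t\to\infty}\frac1t\,\E\log u_t(x).
\]
The {\it almost sure excitation index} is $\lim_{\lambda\to\infty}\log\gamma(\lambda)/\log\lambda$, when this limit exists.
\end{definition}

We recall in Section 2 why $\gamma(\lambda)$ exists and is the almost sure limit of $n^{-1}\log u_n(x)$. It is also the free energy of the Brownian directed polymer \cite{RT}. Many authors fix the noise and put a small diffusivity $\kappa$ in front of $\frac12\Delta$. Their exponent is $\kappa\gamma(\kappa^{-1/2})$.

For {\it moments}, the dependence on $\lambda$ is well understood. Khoshnevisan and Kim \cite{KK} raised the question for white noise on an interval, Foondun and Joseph \cite{FJ} found the index, and sharp results now exist on very general spaces \cite{BCCK}. The almost sure question is older and goes back to Carmona and Molchanov \cite{CM}. On the lattice it was answered in \cite{CMS}. In continuous space it was taken up in \cite{CV,TV}, and then by Florescu and Viens \cite{FV}, Cranston and Mountford \cite{CrM}, and Bezerra, Tindel and Viens \cite{BTV}. For a noise of order $\alpha$ and large $\lambda$, these works give
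\begin{equation}\label{known}
c\,\lambda^{\max\{4/3,\;2/(1+\alpha)\}}\leq\gamma(\lambda)\leq C\,\lambda^{2-2\alpha/(1+3\alpha)}.
\end{equation}
The two exponents differ for every $\alpha$. Matching bounds were found in \cite{FV,BTV} for noises with a logarithmic modulus of continuity. At the other end, Rael \cite{Rael} proved the upper bound $C\lambda^{4/3}$ for regular covariances of the kind considered in \cite{CrM}. To the best of our knowledge, the order of $\gamma(\lambda)$ has not been determined for any $\alpha\leq\frac12$, and no formula for a general noise has been given.

Our first result is such a formula. For $k\in\Z$ put $m_k:=\mu\{2^k\leq|\xi|<2^{k+1}\}$, and let
\[
\Sigma(\lambda):=\sum_{k\in\Z}\min\Big\{\lambda^2m_k,\ \big(2^k\lambda^2m_k\big)^{2/3}\Big\}.
\]

\begin{theorem}\label{theo:main}
There are constants $0<c\leq C<\infty$, depending only on $d$, such that for every $\mu$ and every $\lambda>0$,
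\[
c\,\Sigma(\lambda)\leq\gamma(\lambda)\leq C\,\Sigma(\lambda).
\]
\end{theorem}

The proof of the lower bound has parallels with two ideas of \cite{FJ}. One is to read a renewal inequality as a statement about a large parameter instead of about large times. The other is that the killed heat kernel is comparable to the free one over short times. The inequality used in \cite{FJ} is linear and says nothing about $\E\log u_t$, and we proceed as follows.
\begin{enumerate}
\item We use two renewal inequalities. The first renews in time, with a step that shrinks as $\lambda$ grows. The second renews in scale: seen from a path that has been fitted to the low frequencies, the high frequencies form a fresh copy of the noise. Iterating it makes the contributions of the different frequencies add up.
\item We kill the Brownian motion outside a tube whose width shrinks with $\lambda$, and we pay for this with the Dirichlet kernel estimate of \cite{FJ}.
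\end{enumerate}
The upper bound needs a further ingredient. We dominate $\gamma$ by a variational problem, which we estimate by a chaining argument that uses each part of the kinetic energy only once.

That argument is a variant of the one behind Talagrand's ellipsoid theorem \cite{Tal}. The logarithm that we find at $\alpha=\frac12$ is of the same nature as those of Leighton and Shor \cite{LS} and of Ding and Wirth \cite{DW}. The closest work is by Otto, Palmieri and Wagner \cite{OPW}. They study a one-dimensional, semi-discrete minimisation problem in a Brownian potential, which is a zero-temperature analogue of our case $\alpha=\frac12$. They show that the minimal energy is logarithmic, with a deterministic leading order. Fluctuations of minimisers in fractional Brownian potentials are studied in \cite{DEP}. These papers also exploit the invariance of the potential under shifts by a path.

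Since our lower bound is proved for a killed motion, it survives boundary conditions. For an open set $D\subset\R^d$, consider
\begin{equation}\label{eq:dirichlet}
\left|\begin{split}
&\partial_t u^D_t(x)=\frac12\Delta u^D_t(x)+\lambda u^D_t(x)\circ\dot W(t,x),\qquad x\in D,\\
&u^D_0=1\ \text{in }D,\qquad u^D_t=0\ \text{on }\partial D.
\end{split}\right.
\end{equation}
Its solution is \eqref{FK} restricted to the paths that stay in $D$ up to time $t$.

\begin{theorem}\label{theo:dirichlet}
Suppose that $Q$ is not constant, and let $x\in D$. There are $c',\lambda_0>0$, depending on $\mu$, $D$ and $x$, such that for $\lambda\geq\lambda_0$,
\[
c'\,\Sigma(\lambda)\leq\liminf_{t\to\infty}\frac{\E\log u^D_t(x)}{t}\leq\limsup_{t\to\infty}\frac{\E\log u^D_t(x)}{t}\leq C\,\Sigma(\lambda).
\]
\end{theorem}

On the whole space we can go beyond orders of magnitude.

\begin{theorem}\label{theo:limits}
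{\rm (a)} For every $\mu$, the limit $\lim_{\lambda\to\infty}\lambda^{-4/3}\gamma(\lambda)$ exists in $[0,\infty]$. It is comparable to $\sum_k(2^km_k)^{2/3}$, with constants depending only on $d$.

{\rm (b)} Let $0<\alpha\leq\frac12$. There is $c_{\alpha,d}\in(0,\infty)$ with the following property. If $\delta(x)^2/|x|^{2\alpha}\to a\in(0,\infty)$ as $x\to0$, then, as $\lambda\to\infty$,
\[
\gamma(\lambda)\sim
\begin{cases}
c_{\alpha,d}\,(a\lambda^2)^{1/(1+\alpha)}&\text{if }\alpha<\frac12,\\[2pt]
c_{1/2,d}\,(a\lambda^2)^{2/3}\log\lambda&\text{if }\alpha=\frac12.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:index}
If the noise has order $\alpha$, then for large $\lambda$ the exponent $\gamma(\lambda)$ is comparable to $\lambda^{2/(1+\alpha)}$ if $\alpha<\frac12$, to $\lambda^{4/3}\log\lambda$ if $\alpha=\frac12$, and to $\lambda^{4/3}$ if $\alpha>\frac12$. The almost sure excitation index is $\max\{4/3,\,2/(1+\alpha)\}$. The same orders hold for \eqref{eq:dirichlet}.
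\end{corollary}

Thus the lower bound in \eqref{known} is sharp except at $\alpha=\frac12$, a case that includes $Q(x)=e^{-|x|}$.

The results also have a reading in terms of Burgers turbulence, which we do not use below. With $\kappa=\frac12\lambda^{-2/3}$, the function $h(t,x)=2\kappa\log u_{2\kappa t}(x)$ solves $\partial_th=\kappa\Delta h+\frac12|\nabla h|^2+\dot W'$, where $W'$ is a copy of $W$. Its growth rate is $\lambda^{-4/3}\gamma(\lambda)$. For a smooth noise, this is the long-time mean kinetic energy of the velocity $-\nabla h$. Energy is injected at length $\ell_k=2^{-k}$ at a rate of order $\varepsilon_k=4^km_k$, and $(2^km_k)^{2/3}$ is Kolmogorov's expression $(\varepsilon_k\ell_k)^{2/3}$. We do not know the values of the constants in Theorem \ref{theo:limits}.

The article is organised as follows. The renewal inequalities are in Section 2, and the variational problem is estimated in Section 3. Section 4 has the heat kernel estimates and the proofs of Theorems \ref{theo:main} and \ref{theo:dirichlet}. Theorem \ref{theo:limits} and its corollary are proved in Section 5.

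\section{Some estimates}

Here we fix notation and prove the two renewal inequalities. The letters $c,C$ denote positive constants that depend only on $d$, and primed constants may depend on other data. All measures on frequency space are finite and symmetric, and $|\mu|$ is the total mass. Until Section \ref{sec:proofmain} we absorb $\lambda^2$ into $\mu$.

Let $\mathcal W$ be an isonormal process on the complex-valued functions in $L^2(\d s\,\mu(\d\xi))$, with the real inner product $\mathrm{Re}\int h\bar h'$. For a continuous path $f:[0,T]\to\R^d$, put
\[
H_T(f):=\mathcal W\big(\mathbf 1_{[0,T]}(s)\,e^{i\xi\cdot f_s}\big),
\]
and fix a version that is jointly measurable. The covariance is $\int_0^TQ(f_s-g_s)\,\d s$, so $H_T(f)$ realises $\int_0^TW(\d s,f_s)$. Moreover
\begin{equation}\label{incr}
\E|H_T(f)-H_T(g)|^2=\int_0^T\!\!\int|e^{i\xi\cdot(f_s-g_s)}-1|^2\mu(\d\xi)\,\d s=\int_0^T\delta(f_s-g_s)^2\,\d s.
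\end{equation}
Disjoint time intervals carry independent noises. The process for $\mu_1+\mu_2$ is, in law, the sum of independent processes for $\mu_1$ and $\mu_2$. Finally, for every fixed continuous $g$,
\begin{equation}\label{shift}
f\mapsto H_T(g+f)\quad\text{and}\quad f\mapsto H_T(-f)\quad\text{have the same law as }H_T.
\end{equation}

Write $\|f\|_T=\sup_{s\leq T}|f_s|$ and $K_T(f)=\frac12\int_0^T|\dot f_s|^2\d s$. A path is {\it admissible} if it is absolutely continuous, $f_0=0$ and $K_T(f)<\infty$. It is a {\it loop} if in addition $f_T=0$. For $R\in(0,\infty]$ define
\begin{align*}
Z^R_T&:=\EB_0\big[e^{H_T(B)};\ \|B\|_T\leq R\big],&\sP^R(\mu)&:=\liminf_{T\to\infty}T^{-1}\E\log Z_T^R,\\
G^R_T(\mu)&:=\sup_F\,\E\max_{f\in F}\big[H_T(f)-K_T(f)\big],&\sG^R(\mu)&:=\liminf_{T\to\infty}T^{-1}G_T^R(\mu).
\end{align*}
The supremum is over finite sets $F$ of admissible paths with $\|f\|_T\leq R$. We omit $R$ when it is infinite, and we omit $T$ from $H$ and $K$ when it is clear. By time reversal and \eqref{shift}, $u_T(x)$ has the law of $Z_T$ for the measure $\lambda^2\mu$.

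We need the Sudakov--Fernique inequality and Gaussian concentration in the following form.

\begin{lemma}\label{gauss}
Let $X,X'$ be centred, jointly measurable Gaussian processes with bounded variances. Let $\Phi(X)$ be either $\max_{i\in F}(X_i+c_i)$, with $F$ finite and $c_i\in\R$, or $\log\int e^{X_i}\pi(\d i)$, with $\pi$ a finite nonzero measure.
\begin{enumerate}
\item[\rm(a)] If $\E|X_i-X_j|^2\leq\E|X'_i-X'_j|^2$ for all $i,j$, then $\E\Phi(X)\leq\E\Phi(X')$.
\item[\rm(b)] If $\E X_i^2\leq v$ for all $i$, then $\E e^{\theta(\Phi(X)-\E\Phi(X))}\leq e^{\theta^2v/2}$ for all real $\theta$. In particular $\Var\,\Phi(X)\leq v$.
\end{enumerate}
\end{lemma}

For finite index sets, both forms of (a) are contained in the proof in \cite{Ch}, and (b) is \cite[Theorem 5.5]{BLM}. A general $\pi$ is reached through the empirical measures of an i.i.d.\ sample. The logarithms are uniformly integrable because $\int X\,\d\pi\leq\log\int e^X\d\pi\leq\int e^X\d\pi$ for a probability measure $\pi$.

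Let $\mu^{(b)}$ be the image of $\mu$ under $\xi\mapsto b\xi$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(a)] $\sP^R$ and $\sG^R$ do not decrease when $\delta$ increases pointwise. In particular they are monotone in $\mu$.
\item[\rm(b)] For $R=\infty$, both lower limits are limits, and they equal the suprema over $T$.
\item[\rm(c)] For $0<\ve<1$,
\begin{align*}
\sP(\mu_1+\mu_2)&\leq\sP(\mu_1)+\tfrac12|\mu_2|,\\
\sP(\mu_1+\mu_2)&\leq(1-\ve)\sP\big((1-\ve)^{-2}\mu_1\big)+\ve\,\sP(\ve^{-2}\mu_2).
\end{align*}
\item[\rm(d)] For $a,b>0$,
\[
G_T(\mu)=\frac{G_1(T^3\mu)}{T},\qquad\sG^{R/b}(a\mu^{(b)})=(ab)^{2/3}\sG^R(\mu),\qquad\sP(b^2\mu^{(b)})=b^2\sP(\mu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{incr} and Lemma \ref{gauss}(a).

For (b), the Markov property gives $Z_{T+T'}/Z_T=\int\zeta(x)\pi(\d x)$. Here $\pi$ is a probability measure determined by the noise before time $T$, while $\zeta(x)$ depends on the later noise and has the law of $Z_{T'}$. By Jensen's inequality, $\E\log Z_T$ is superadditive and nonnegative. The same is true of $G_T$: follow a maximiser up to time $T$, and continue with a maximiser for the noise seen from its endpoint. Fekete's lemma gives (b).

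The first inequality in (c) is Jensen's inequality for the average over the second noise. The second is H\"older's inequality under $\EB_0$.

For (d), the substitution $f_s=b^{-1}g_{s/\tau}$ gives
\[
G^{R/b}_{\tau T}(a\mu^{(b)})=(b^2\tau)^{-1}G_T^R(ab^4\tau^3\mu).
\]
This contains the first identity, and the choice $ab^4\tau^3=1$ gives the second. The third is Brownian scaling.
\end{proof}

Hence $\gamma(\lambda)=\sP(\lambda^2\mu)$. By Lemma \ref{gauss}(b) and the Borel--Cantelli lemma, $n^{-1}(\log u_n(x)-\E\log u_n(x))\to0$ almost surely, and likewise for $u^D$.

Our first inequality renews in time. For $r>0$, let $I_r=[-r,r]^d$ and
\[
A_r:=\{B_s\in I_{2r}\text{ for all }s\leq r^2,\ B_{r^2}\in I_r\}.
\]

\begin{proposition}\label{renew:time}
{\rm(a)} If $R\geq2r\sqrt d$, then
\[
\sP^R(\mu)\geq r^{-2}\inf_{x\in I_r}\E\log\EB_x\big[e^{H_{r^2}(B)};A_r\big].
\]
{\rm(b)} If $F$ is a finite set of loops on $[0,\tau]$ with $\|f\|_\tau\leq R$, then
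\[
\sG^R(\mu)\geq\tau^{-1}\,\E\max_{f\in F}[H_\tau(f)-K_\tau(f)].
\]
\end{proposition}

\begin{proof}
Let $Y_n$ be $Z_{nr^2}$ restricted to the paths that realise $A_r$ in each of the first $n$ blocks of length $r^2$. The argument for Lemma \ref{basic}(b), with $\pi$ now carried by $I_r$, shows that $\E\log Y_{n+1}-\E\log Y_n$ is at least the infimum in (a). For $(n-1)r^2\leq T\leq nr^2$, averaging out the noise after time $T$ gives $\E\log Y_n\leq\E\log Z^R_T+\frac12|\mu|r^2$. This proves (a). For (b), use the best loop in every complete block and rest at the origin afterwards.
\end{proof}

The second inequality rests on the fact that a small independent perturbation of a path is barely felt by the low frequencies. For $0<\ve\leq1$, write $\theta_\ve:=1-\ve^2/2$.

\begin{lemma}\label{average}
Suppose that $\mu$ is carried by $\{|\xi|\leq\Lambda\}$. Let $\pi$ be a probability measure on paths with $\|g\|_T\leq\ve/\Lambda$, and put $\bar H(f)=\int H(f+g)\,\pi(\d g)$. Then for every finite set $F$ of admissible paths,
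\[
\E\max_F[\bar H-K]\geq\E\max_F[\theta_\ve H-K].
\]
\end{lemma}

\begin{proof}
We have $\bar H(f)=\mathcal W\big(\mathbf 1_{[0,T]}e^{i\xi\cdot f_s}\phi(s,\xi)\big)$ with $\phi(s,\xi)=\int e^{i\xi\cdot g_s}\pi(\d g)$. For $|\xi|\leq\Lambda$, we have $|\phi|\geq\mathrm{Re}\,\phi\geq\theta_\ve$. So the increments of $\bar H$ dominate those of $\theta_\ve H$, and Lemma \ref{gauss}(a) applies.
\end{proof}

\begin{proposition}\label{renew:scale}
Let $\mu_i$ be carried by $\{|\xi|\leq\Lambda_i\}$ for $1\leq i\leq n$. Suppose that the radii $R_i>0$ satisfy $\Lambda_i\sum_{j>i}R_j\leq\ve\leq1$ for every $i$. Then
\[
\sG^{R_1+\dots+R_n}(\mu_1+\dots+\mu_n)\geq\theta_\ve^{4/3}\sum_{i=1}^n\sG^{R_i}(\mu_i).
\]
\end{proposition}

\begin{proof}
We show that if $\Lambda_1R_2\leq\ve$, then for an arbitrary $\mu_2$,
\begin{equation}\label{two}
G_T^{R_1+R_2}(\mu_1+\mu_2)\geq G_T^{R_1}(\theta_\ve^2\mu_1)+G_T^{R_2}(\mu_2).
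\end{equation}
The proposition follows from Lemma \ref{basic}(d) by adding the measures one at a time, starting from $\mu_n$. Each term acquires the factor $\theta_\ve^{4/3}$ at most once.

Let $H^1,H^2$ be the independent noises, and let $F_1,F_2$ be finite sets of admissible paths of radii at most $R_1,R_2$. By enlarging $F_2$ we may assume that $F_2=-F_2$. Let $\pi$ be the law of the maximiser of $H^2-K$ over $F_2$, with ties broken uniformly at random. By \eqref{shift}, $\pi$ is symmetric.

Form $\bar H^1$ from $H^1$ and $\pi$ as in Lemma \ref{average}. Let $X$ maximise $\bar H^1-K$ over $F_1$, so that $X$ depends only on $H^1$. Then let $Y$ maximise $g\mapsto H^2(X+g)-K(g)$ over $F_2$, again with uniform tie-breaking. By \eqref{shift}, given $H^1$, the process $H^2(X+\cdot)$ has the law of $H^2$. Hence $Y$ is independent of $H^1$ and has law $\pi$. It follows that
\[
\E H^1(X+Y)=\E\bar H^1(X),\qquad\E K(X+Y)=\E K(X)+\E K(Y),
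\]
where the cross term vanishes because $\pi$ is symmetric. Therefore
\[
\E\big[(H^1+H^2-K)(X+Y)\big]=\E\max_{F_1}[\bar H^1-K]+\E\max_{F_2}[H^2-K].
\]
Since $X+Y\in F_1+F_2$, Lemma \ref{average} gives \eqref{two}.
\end{proof}

\begin{remark}
As in \cite{FJ}, it is the dependence on the parameter that we extract from these inequalities. The step in Proposition \ref{renew:time} will be a function of $\lambda$, and so will the number $n$ of renewals in Proposition \ref{renew:scale}. When $\alpha=\frac12$, all renewals contribute equally and $n$ is of order $\log\lambda$.
\end{remark}

\section{The variational problem}

Let $\mu_k$ now denote the restriction of $\mu$ to the shell $\{2^k\leq|\xi|<2^{k+1}\}$, and put
\[
a_k:=|\mu_k|,\qquad r_k:=(2^ka_k)^{2/3}.
\]
We show that $\sG(\mu)$ is comparable to $\sum_kr_k$, beginning with the lower bound.

\begin{proposition}\label{G:lower}
{\rm(a)} If $0<R\leq2^{-k}$, then $\sG^R(\mu_k)\geq c\,(4^kRa_k)^{2/3}$.

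{\rm(b)} If $J\subset\{k\geq k_0\}$ is finite and $R=2^{1-k_0}$, then $\sG^R(\sum_{k\in J}\mu_k)\geq c\sum_{k\in J}r_k$.
\end{proposition}

\begin{proof}
We may assume that $a_k>0$ in (a). Choose a coordinate vector $e$ with $\int(\xi\cdot e)^2\mu_k(\d\xi)\geq4^ka_k/d$. Let $\phi$ be the symmetric tent function on $[0,\tau]$ with height $R$. The loops $\pm\phi e$ have $K=2R^2/\tau$. Since $\sin^2y\geq y^2/5$ for $|y|\leq2$,
\[
v:=\E|H_\tau(\phi e)-H_\tau(-\phi e)|^2=4\int_0^\tau\!\!\int\sin^2(\phi_s\,\xi\cdot e)\,\mu_k(\d\xi)\,\d s\geq c\,4^ka_kR^2\tau.
\]
The larger of the two variables has mean $\sqrt{v/2\pi}$. Proposition \ref{renew:time}(b) gives
\[
\sG^R(\mu_k)\geq c\,2^kR\sqrt{a_k/\tau}-2R^2/\tau^2.
\]
Choosing $\tau$ so that the first term is twice the second proves (a).

For (b), keep only the even or only the odd elements of $J$, whichever carry the larger sum. Apply Proposition \ref{renew:scale} to these shells in increasing order, with $\Lambda=2^{k+1}$ and radius $2^{-k}$ for the shell $k$. Its hypothesis holds with $\ve=2/3$, and the radii add up to less than $2^{1-k_0}$. Now use (a).
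\end{proof}

For the upper bound we chain with Shannon entropy, denoted by $\Ent$. The next lemma is a form of an inequality of Russo and Zou \cite{RZ}; see \cite{AAV} for its use in chaining.

\begin{lemma}\label{entropy}
Let $Y_i$ be finitely many centred Gaussian variables with variances $v_i$, and let $I$ be any random index. Then $\E Y_I\leq(2\,\Ent(I)\,\E v_I)^{1/2}$.
\end{lemma}

\begin{proof}
Let $q$ be the law of $I$. For $\theta>0$, Jensen's inequality gives
\[
\E\big[\theta Y_I-\tfrac12\theta^2v_I+\log q_I\big]\leq\log\E\sum_iq_ie^{\theta Y_i-\theta^2v_i/2}=0.
\]
Thus $\E Y_I\leq\Ent(I)/\theta+\theta\,\E v_I/2$, and we optimise over $\theta$.
\end{proof}

Since $\sum_{z\in\Z}(1+z^2)^{-1}<4$, Gibbs' inequality shows that every integer-valued variable $N$ satisfies
\begin{equation}\label{gibbs}
\Ent(N)\leq\log4+\log(1+\E N^2).
\end{equation}

\begin{proposition}\label{G:upper}
We have $\sG(\mu)\leq C\sum_kr_k$.
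\end{proposition}

\begin{proof}
Put $\Theta=\sum_kr_k$ and assume that it is finite. Replacing $\mu$ by $T^3\mu$ multiplies $\Theta$ by $T^2$. So by Lemma \ref{basic}(d) it suffices to show that $G_1(\mu)\leq C\Theta$. Let $X$ maximise $H-K$ over a finite set $F$. We may assume that $\E K(X)>0$.

{\it Step 1: Approximations of $X$.} Let $y_j\in\R^d$, $j\geq1$, be the coefficients of $X$ in the orthonormal basis $\sqrt2\sin(\omega_js)$ of $L^2[0,1]$, where $\omega_j=(j-\frac12)\pi\geq j$. Then $2K(X)=\sum_j\omega_j^2|y_j|^2$. For $n\geq0$ put
\[
e_n:=\sum_{2^n\leq j<2^{n+1}}\omega_j^2\,\E|y_j|^2,\qquad b_n:=\sum_{m\geq0}2^{-|m-n|}e_m.
\]
Then $b_n>0$, $b_{n+1}\leq2b_n$ and $\sum_nb_n\leq6\,\E K(X)$.

Define $X^n$ by discarding the coefficients with $j\geq2^n$ and rounding every coordinate of the others to the nearest multiple of $\eta_n:=(8^{-n}b_n)^{1/2}$. Thus $X^0=0$, and
\begin{equation}\label{error}
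\E\|X-X^n\|_{L^2}^2\leq d\,2^n\eta_n^2+\sum_{m\geq n}4^{-m}e_m\leq(d+1)4^{-n}b_n.
\end{equation}
For $m<n$, the coefficients with $2^m\leq j<2^{m+1}$ are encoded by $d2^m$ integers. Rounding at most doubles an absolute value, so the average second moment of these integers is at most
\[
2^{-m}\cdot4\cdot4^{-m}e_m/\eta_n^2\leq4\cdot16^{n-m}.
\]
By \eqref{gibbs}, the subadditivity of entropy and the concavity of the logarithm,
\begin{equation}\label{ent}
\Ent(X^n)\leq C\sum_{m<n}2^m(n-m)\leq C2^n.
\end{equation}

{\it Step 2: Chaining.} From \eqref{incr},
\[
\E|H(f)-H(g)|^2\leq4\sum_ka_k\min\{1,\,4^k\|f-g\|_{L^2}^2\}.
\]
Apply Lemma \ref{entropy} with $I=(X^n,X^{n+1})$. Using \eqref{error}, \eqref{ent} and the concavity of the minimum, we get
\[
\E\big[H(X^{n+1})-H(X^n)\big]\leq C\,2^{n/2}\sum_k\sqrt{a_k}\,\min\{1,\,2^{k-n}\sqrt{b_n}\}.
\]
The path $X$ takes finitely many values, and the approximations of each value converge to it in $L^2[0,1]$. So $\E H(X^n)\to\E H(X)$, and
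\begin{equation}\label{chain}
\E H(X)\leq C\sum_k\sum_{n\geq0}2^{n/2}\sqrt{a_k}\,\min\{1,\,2^{k-n}\sqrt{b_n}\}.
\end{equation}

{\it Step 3: Summation.} Discard the $k$ with $a_k=0$, and put $t_k:=(16^ka_k)^{1/3}$. Then
\[
\sqrt{r_k}=2^{-k}t_k,\qquad\sqrt{a_kt_k}=r_k,\qquad2^k\sqrt{a_k}=\sqrt{r_kt_k}.
\]
The terms of \eqref{chain} with $2^n\leq t_k$ therefore add up to at most $C\Theta$. A term with $2^n>t_k$ is at most $(2^{-n}t_k)^{1/2}\sqrt{r_kb_n}$.

For $m\in\Z$, let $J_m=\{k:2^{m-1}\leq t_k<2^m\}$ and $s_m=\sum_{k\in J_m}\sqrt{r_k}$. On $J_m$ we have $2^{m-k-1}\leq\sqrt{r_k}<2^{m-k}$. As $\Theta<\infty$, a nonempty $J_m$ has a least element $k(m)$, and $s_m\leq4\sqrt{r_{k(m)}}$. The sets $J_m$ are disjoint, so $\sum_ms_m^2\leq16\Theta$. By the inequalities of Cauchy--Schwarz and Young, the terms with $2^n>t_k$ add up to at most
\[
\sum_{n\geq0}\sqrt{b_n}\sum_{m\leq n}2^{(m-n)/2}s_m\leq C\Big(\sum_nb_n\Big)^{1/2}\Big(\sum_ms_m^2\Big)^{1/2}\leq C\sqrt{\Theta\,\E K(X)}.
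\]
We conclude that $\E[H(X)-K(X)]\leq C\Theta+C\sqrt{\Theta\,\E K(X)}-\E K(X)\leq C\Theta$.
\end{proof}

\section{The Dirichlet equation and the free equation}

We first record what we need about the killed motion.

\begin{lemma}\label{kernel}
For $x\in I_r$ we have $\PB_x(A_r)\geq5^{-d}$. Consequently,
\[
\log\PB_0(\|B\|_T\leq R)\geq-C(1+T/R^2).
\]
\end{lemma}

\begin{proof}
The coordinates are independent, so we take $d=1$. Let $p$ be the free heat kernel and $p_D$ the kernel killed outside $(-2r,2r)$. In our normalisation, \cite[Lemma 3.1]{FJ}, which is taken there from \cite{Berg}, states that
\[
p_D(t,x,y)\geq(1-2e^{-2\ve^2/t})\,p(t,x,y)
\]
whenever $x$ and $y$ are at distance at least $\ve$ from the boundary. With $\ve=r$ and $t=r^2$, this gives $p_D\geq p/2$ on $I_r\times I_r$. Since $\int_{I_r}p(r^2,x,y)\,\d y>2/5$, the first claim follows. For the second, iterate the first with $r=R/(2\sqrt d)$.
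\end{proof}

In particular, comparison with the zero measure gives
\begin{equation}\label{trivial}
\sP^R(\mu)\geq-C/R^2.
\end{equation}
The next two propositions compare $\sP$ with $\sG$.

\begin{proposition}\label{tube}
If $\mu$ is carried by $\{|\xi|\leq\Lambda\}$, then for $0<\ve\leq1$ and $R\in(0,\infty]$,
\[
\sP^{R+\ve/\Lambda}(\mu)\geq\theta_\ve^{4/3}\,\sG^R(\mu)-C\Lambda^2/\ve^2.
\]
\end{proposition}

\begin{proof}
Let $A=\{\|B\|_T\leq\ve/\Lambda\}$ and $\pi=\PB_0(\,\cdot\mid A)$, and let $\bar H$ be as in Lemma \ref{average}. Take an admissible $f$ with $\|f\|_T\leq R$, and keep only the Brownian paths within $\ve/\Lambda$ of $f$. The Cameron--Martin formula and Jensen's inequality give
\[
Z_T^{R+\ve/\Lambda}\geq\EB_0\Big[e^{H(f+B)-\int_0^T\dot f\cdot\d B-K(f)};A\Big]\geq\PB_0(A)\,e^{\bar H(f)-K(f)}.
\]
The stochastic integral drops out because $\pi$ is symmetric. We maximise over $f$ in a finite set and use Lemmas \ref{average} and \ref{kernel} to obtain
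\[
\E\log Z_T^{R+\ve/\Lambda}\geq G^R_T(\theta_\ve^2\mu)-C(1+T\Lambda^2/\ve^2).
\]
Lemma \ref{basic}(d) completes the proof.
\end{proof}

\begin{proposition}\label{PleG}
For every $\mu$ we have $\sP(\mu)\leq\sG(\mu)$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(a) and (c) we may assume that $\mu$ has compact support. Then $\sG(\mu)<\infty$ by Proposition \ref{G:upper}.

Fix $T$, and let $B^n$ be the polygonal interpolation of $B$ with $n$ equal steps. Write $B^n=f_y$, where the vector $y\in\R^{nd}$ of normalised increments has the standard Gaussian law $N$. The map $y\mapsto f_y$ is linear, and $K(f_y)=|y|^2/2$. By \eqref{incr}, the field $\Psi(y)=H(f_y)$ has a continuous version.

The dual form \cite{BG} of Talagrand's transportation inequality \cite{Tal96} states that, for bounded continuous $\Psi$,
\[
\log\int e^{\Psi}\,\d N\leq\int\sup_z\big[\Psi(y+z)-\tfrac12|z|^2\big]\,N(\d y).
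\]
For our field, \eqref{shift} shows that the supremum has mean at most $G_T(\mu)<\infty$ for each $y$, and that its law does not depend on $y$. So the inequality extends to it by truncation, and
\[
\E\log\EB_0e^{H(B^n)}\leq G_T(\mu).
\]
Apply this to $(1-\ve)^{-2}\mu$, and use the inequalities of H\"older and Jensen:
\[
\E\log Z_T\leq(1-\ve)\,G_T\big((1-\ve)^{-2}\mu\big)+\ve\log\EB_0\exp\Big(\frac1{2\ve^2}\int_0^T\delta(B_s-B_s^n)^2\,\d s\Big).
\]
The last term vanishes as $n\to\infty$, by bounded convergence. Hence $\sP(\mu)\leq(1-\ve)^{-1/3}\sG(\mu)$, and we let $\ve\to0$.
\end{proof}

Proposition \ref{tube} is useful only for frequencies that are strong enough to pay for the tube. The other frequencies are handled by a second moment estimate over one short renewal step.

\begin{lemma}\label{weak}
There is $b=b(d)$ such that, if $\mu\{|\xi|\geq\Lambda\}\geq\Lambda^2$ and $R\geq2b\sqrt d/\Lambda$, then $\sP^R(\mu)\geq\Lambda^2/b^2$.
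\end{lemma}

\begin{proof}
Fix $v=v(d)$ so large that $v/2-\sqrt{2v}-d\log5-\log2\geq1$. Then fix $b\geq\sqrt v$ with $25^de^v\sqrt2\,v/b\leq1/8$, and put $r=b/\Lambda$. By monotonicity we may decrease $\mu$ so that it is carried by $\{|\xi|\geq\Lambda\}$ and has mass $v/r^2$.

For $x\in I_r$, let $\zeta=\EB_x[e^{H_{r^2}(B)};A_r]$. Then $\E\zeta=e^{v/2}\PB_x(A_r)$. Let $B'$ be an independent copy of $B$, and let
\[
V=\int_0^{r^2}Q(B_s-B'_s)\,\d s,
\]
so that $|V|\leq v$. For $s<t$, the conditional mean of $Q(B_t-B'_t)$ given the paths up to time $s$ is at most $|\mu|e^{-\Lambda^2(t-s)}$ in absolute value. Therefore
\[
\EB V^2\leq2|\mu|^2r^2/\Lambda^2=2v^2/b^2.
\]
By Lemma \ref{kernel},
\[
\frac{\Var\,\zeta}{(\E\zeta)^2}\leq\frac{\EB|e^V-1|}{\PB_x(A_r)^2}\leq25^de^v\,\EB|V|\leq\frac18.
\]
So $\zeta\geq\frac12\E\zeta$ with probability at least $\frac12$. Also $\Var\log\zeta\leq v$ by Lemma \ref{gauss}(b). Chebyshev's inequality now gives
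\[
\E\log\zeta\geq\log(\tfrac12\E\zeta)-\sqrt{2v}\geq1.
\]
The lemma follows from Proposition \ref{renew:time}(a).
\end{proof}

\begin{proposition}\label{lower}
For $k_0\in\Z$ and $R=2^{2-k_0}$,
\[
\sP^R(\mu)\geq c\sum_{k\geq k_0}\min\{a_k,r_k\}-C4^{k_0}.
\]
\end{proposition}

\begin{proof}
Let $M\geq1$ be a constant to be chosen, and let $J=\{k\geq k_0:a_k\geq M4^k\}$. This set is finite.

{\it Step 1: The shells in $J$.} Suppose that $J$ is nonempty, with largest element $j$. Apply Proposition \ref{tube} to $\sum_{k\in J}\mu_k$, with $\Lambda=2^{j+1}$, $\ve=1$ and radius $2^{1-k_0}$. Together with Proposition \ref{G:lower}(b) and monotonicity, this gives
\[
\sP^R(\mu)\geq c_1\sum_{k\in J}r_k-C_14^j,
\]
with constants that do not depend on $M$. Since $r_j\geq M^{2/3}4^j$, we can fix $M=M(d)$ so that the right side is at least $\frac12c_1\sum_{k\in J}r_k$. If $J$ is empty we use \eqref{trivial}. In either case,
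\[
\sP^R(\mu)\geq c\sum_{k\in J}r_k-C4^{k_0}.
\]

{\it Step 2: The other shells.} Let $m$ be the sum of $a_k$ over $k\geq k_0$, $k\notin J$, and put $\Lambda^2=m/(4M)$. The terms with $2^k<\Lambda$ contribute at most $\frac43M\Lambda^2=m/3$ to this sum. So $\mu\{|\xi|\geq\Lambda\}\geq2m/3\geq\Lambda^2$. If $R\Lambda\geq2b\sqrt d$, Lemma \ref{weak} gives $\sP^R(\mu)\geq cm$. Otherwise $m\leq C4^{k_0}$, and we use \eqref{trivial}. In either case,
\[
\sP^R(\mu)\geq cm-C4^{k_0}.
\]
Averaging the conclusions of the two steps proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proofmain}

We apply the preceding results to $\lambda^2\mu$, so that $a_k=\lambda^2m_k$ and $\Sigma(\lambda)=\sum_k\min\{a_k,r_k\}$. Note that $a_k\leq r_k$ exactly when $a_k\leq4^k$.

{\it Proof of the upper bound.} Write $\lambda^2\mu=\mu'+\mu''$, where $\mu''$ is the part carried by the shells with $a_k\leq4^k$. By Lemma \ref{basic}(c) and Propositions \ref{PleG} and \ref{G:upper},
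\[
\gamma(\lambda)\leq\sG(\mu')+\tfrac12|\mu''|\leq C\sum_{a_k>4^k}r_k+\frac12\sum_{a_k\leq4^k}a_k\leq C\,\Sigma(\lambda).
\]

{\it Proof of the lower bound.} We have $\gamma(\lambda)\geq\sP^R(\lambda^2\mu)$ for every $R$. Let $k_0\to-\infty$ in Proposition \ref{lower}. \qed

\subsection{Proof of Theorem \ref{theo:dirichlet}}

The upper bound holds because $u^D\leq u$. For the lower bound, choose $k_0$ so that $D$ contains the closed ball of radius $R=2^{2-k_0}$ about $x$. The lower limit in the theorem is then at least $\sP^R(\lambda^2\mu)$. The series $\sum_{k<k_0}(2^km_k)^{2/3}$ converges, so Proposition \ref{lower} gives
\[
\sP^R(\lambda^2\mu)\geq c\,\Sigma(\lambda)-C'\lambda^{4/3}\qquad\text{for }\lambda\geq1.
\]
Since $Q$ is not constant, some $m_k$ is positive. Apply Proposition \ref{G:lower}(a) to this shell with radius $\min\{2^{-k},R/2\}$, and then Proposition \ref{tube} with $\ve2^{-k-1}\leq R/2$. This gives $\sP^R(\lambda^2\mu)\geq c'\lambda^{4/3}$ for large $\lambda$. A suitable convex combination of the two bounds proves the theorem. \qed

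\section{The equation with H\"older noise}

For $0<\alpha<1$, let
\[
\nu^\alpha(\d\xi):=|\xi|^{-d-2\alpha}\,\mathbf 1_{\{|\xi|\geq1\}}\,\d\xi.
\]
A change of variables shows that $\delta_{\nu^\alpha}(x)^2/|x|^{2\alpha}$ has a positive finite limit as $x\to0$. Here and below, a subscript on $\delta$ indicates the measure. The first lemma reduces everything to these model measures.

\begin{lemma}\label{local}
Suppose that $\delta_\mu^2\leq s\,\delta_{\mu'}^2$ near the origin, for some $s>0$. Then for $0<\ve<1$ there is $C'$ such that, for all $\lambda>0$,
\[
\sP(\lambda^2\mu)\leq\sP\big(s(1-\ve)^{-2}\lambda^2\mu'\big)+C'\lambda^{4/3}.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the standard Gaussian measure. Away from the origin $\delta_\omega$ is bounded below, and $\delta_\mu$ is bounded above. So $\delta_\mu^2\leq s\,\delta_{\mu'}^2+M\delta_\omega^2$ everywhere, for some $M$. By Lemma \ref{basic}(a) and (c), the claim holds with the error $\sP(M\ve^{-2}\lambda^2\omega)$. This is at most $C'\lambda^{4/3}$ by Theorem \ref{theo:main}.
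\end{proof}

The case $\alpha=\frac12$ needs more work. For $L\geq2$, let $\nu_L$ be the restriction of $\nu^{1/2}$ to $\{|\xi|\leq e^L\}$, and put $g(L):=\sG(\nu_L)$. The function $g$ is nondecreasing. We have $|\nu_L|\leq C$ and, by Section 3, $cL\leq g(L)\leq CL$. In order to renew in scale, we must confine the paths at a cost that is small compared with $L$.

\begin{lemma}\label{confine}
There is $\rho\leq C\sqrt L$ such that $\sG^\rho(\nu_L)\geq g(L)-C\sqrt L$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the supremum of $\E\max_F[H_1-K_1]$ over finite sets $F$ of loops on $[0,1]$. We first show that $g(L)\leq\Gamma+C\sqrt L$.

{\it Step 1: Rounding at integer times.} Put $h=e^{-2L}$ and $\ve=1/L$. Let $N$ be a positive integer and $F$ a finite set of admissible paths on $[0,N]$. For $f\in F$, let $\ell_f$ be the polygonal path that agrees with $f$ at integer times. Let $z_f$ be the polygonal path obtained by rounding these values to the nearest point of $h\Z^d$. Set
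\[
f^\circ=f-\ell_f,\qquad\tilde f=z_f+f^\circ,\qquad\Delta_f=f-\tilde f=\ell_f-z_f.
\]
We have $K(f)=K(f^\circ)+K(\ell_f)$ and $K(\Delta_f)\leq\frac12dNh^2$. Therefore
\[
K(f)\geq K(f^\circ)+\tfrac12K(z_f)-\tfrac12dNh^2.
\]
For $f,f'\in F$ and $|\xi|\leq e^L$,
\[
|e^{i\xi\cdot(f-f')}-1|\leq|e^{i\xi\cdot(\tilde f-\tilde f')}-1|+e^L|\Delta_f-\Delta_{f'}|.
\]
Together with $(x+y)^2\leq(1+\ve)(x^2+y^2/\ve)$, this shows that the increments of $(1+\ve)^{-1/2}H(f)$ are dominated by those of
\[
H(\tilde f)+e^L\sqrt{|\nu_L|/\ve}\int_0^N\Delta_f\cdot\d\beta,
\]
where $\beta$ is an independent Brownian motion in $\R^d$. Each $\Delta_f$ is a combination of the same $dN$ hat functions, with coefficients at most $h/2$ in absolute value. So $\E\max_f\int\Delta_f\cdot\d\beta\leq dNh$. Lemma \ref{gauss}(a) gives
\begin{equation}\label{round}
\E\max_{f\in F}\Big[\frac{H(f)}{\sqrt{1+\ve}}-K(f)\Big]\leq\E\max_{f\in F}\big[H(z_f+f^\circ)-K(f^\circ)-\tfrac12K(z_f)\big]+CN.
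\end{equation}

{\it Step 2: A union bound.} The restrictions of the paths $f^\circ$ to unit intervals form a finite set of loops. For a polygonal path $z$ that starts at $0$ and has its vertices in $h\Z^d$, let $M(z)$ be the maximum of $H(z+y)-K(y)$ over all concatenations $y$ of $N$ of these loops. This maximum is a sum over the unit intervals, so $\E M(z)\leq N\Gamma$ by \eqref{shift}. By Lemma \ref{gauss}(b) with $\theta=\sqrt L$,
\begin{align*}
\E\sup_z\big[M(z)-\tfrac12K(z)\big]
&\leq N\Gamma+\frac1\theta\log\sum_z\exp\Big(\frac{\theta^2N|\nu_L|}{2}-\frac{\theta K(z)}2\Big)\\
&=N\Gamma+\frac{N\theta|\nu_L|}2+\frac{Nd}\theta\log\sum_{m\in\Z}e^{-\theta h^2m^2/4}\\
&\leq N(\Gamma+C\sqrt L).
\end{align*}
Insert this in \eqref{round}, take the supremum over $F$, and let $N\to\infty$. We get $(1+\ve)^{-2/3}g(L)\leq\Gamma+C\sqrt L$. Since $\ve g(L)\leq C$, it follows that $g(L)\leq\Gamma+C\sqrt L$.

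{\it Step 3: Discarding large loops.} Let $F$ be a finite set of loops on $[0,1]$ that contains $0$, and let
\[
U=\max_{y\in F}\big[H(y)-H(0)-\tfrac12K(y)\big].
\]
Then $\E U\leq\frac12\sG(4\nu_L)\leq C_2L$, and $\Var\,U\leq4|\nu_L|$. Let $F'=\{y\in F:K(y)\leq2C_2L\}$. For $y\in F\setminus F'$ we have $H(y)-H(0)-K(y)\leq U-\E U$. Since $0\in F'$,
\[
\E\max_F[H-K]\leq\E\max_{F'}[H-K]+\E(U-\E U)^+\leq\E\max_{F'}[H-K]+C.
\]
The loops in $F'$ stay within distance $\rho:=2\sqrt{C_2L}$ of the origin. So $\Gamma\leq\sG^\rho(\nu_L)+C$ by Proposition \ref{renew:time}(b).
\end{proof}

\begin{proposition}\label{fekete}
The limit $g_*:=\lim_{L\to\infty}g(L)/L$ exists and lies in $(0,\infty)$.
\end{proposition}

\begin{proof}
Fix a large $L$, and let $b_i=e^{(i-1)(L+\sqrt L)}$ for $1\leq i\leq n$. The restriction of $\nu^{1/2}$ to $\{b_i\leq|\xi|\leq b_ie^L\}$ is $b_i^{-1}\nu_L^{(b_i)}$. By Lemma \ref{basic}(d),
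\[
\sG^{\rho/b_i}\big(b_i^{-1}\nu_L^{(b_i)}\big)=\sG^\rho(\nu_L).
\]
We use Proposition \ref{renew:scale} with $\Lambda_i=b_ie^L$ and $R_i=\rho/b_i$. Its hypothesis holds with $\ve=\ve(L):=2\rho e^{-\sqrt L}$, which tends to $0$ as $L\to\infty$. By Lemma \ref{confine},
\[
g\big(n(L+\sqrt L)\big)\geq n\,\theta_{\ve(L)}^{4/3}\big(g(L)-C\sqrt L\big).
\]
Since $g$ is monotone,
\[
\liminf_{L'\to\infty}\frac{g(L')}{L'}\geq\theta_{\ve(L)}^{4/3}\,\frac{g(L)-C\sqrt L}{L+\sqrt L}.
\]
Taking the upper limit in $L$ shows that the limit exists. It is positive and finite because $cL\leq g(L)\leq CL$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:limits}}

{\it Proof of} (a). We show that the limit is $\sG(\mu)$, which is comparable to $\sum_k(2^km_k)^{2/3}$ by Section 3. Proposition \ref{PleG} and scaling give $\gamma(\lambda)\leq\lambda^{4/3}\sG(\mu)$.

Let $\mu_{\leq\Lambda}$ be the restriction of $\mu$ to $\{|\xi|\leq\Lambda\}$. Apply Proposition \ref{tube} to $\lambda^2\mu_{\leq\Lambda}$ with $R=\infty$, and let first $\lambda\to\infty$ and then $\ve\to0$. This gives
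\[
\liminf_{\lambda\to\infty}\lambda^{-4/3}\gamma(\lambda)\geq\sG(\mu_{\leq\Lambda}).
\]
By Lemma \ref{basic}(b), $\sG$ is a supremum of normalised expected maxima of finite Gaussian vectors, and each of these is continuous in the covariance. Hence $\sG(\mu_{\leq\Lambda})$ increases to $\sG(\mu)$ as $\Lambda\to\infty$.

{\it Proof of} (b). {\it Step 1: The model measure for $\alpha<\frac12$.} Put $b=\lambda^{1/(1+\alpha)}$ and
\[
\sigma_b(\d\xi)=|\xi|^{-d-2\alpha}\mathbf 1_{\{|\xi|\geq1/b\}}\,\d\xi.
\]
Then $\lambda^2\nu^\alpha=b^2\sigma_b^{(b)}$, so $\sP(\lambda^2\nu^\alpha)=b^2\sP(\sigma_b)$. The quantity $\sP(\sigma_b)$ is nondecreasing in $b$. By Theorem \ref{theo:main}, it is positive and at most
\[
C'\sum_{k\in\Z}\min\{2^{-2\alpha k},\,2^{2k(1-2\alpha)/3}\}<\infty.
\]
So $\lambda^{-2/(1+\alpha)}\sP(\lambda^2\nu^\alpha)$ has a positive finite limit.

{\it Step 2: The model measure for $\alpha=\frac12$.} Put $L=\frac23\log\lambda$. Then $\lambda^2\nu^{1/2}\{|\xi|>e^L\}\leq C\lambda^{4/3}$ and $e^{2L}=\lambda^{4/3}$. Lemma \ref{basic} and Propositions \ref{tube} and \ref{PleG} give
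\[
\theta_\ve^{4/3}g(L)-C\ve^{-2}\leq\lambda^{-4/3}\sP(\lambda^2\nu^{1/2})\leq g(L)+C
\]
for every $\ve\in(0,1]$. By Proposition \ref{fekete}, $\sP(\lambda^2\nu^{1/2})\sim\frac23g_*\lambda^{4/3}\log\lambda$.

{\it Step 3: General $\mu$.} Let $\mu'$ be the multiple of $\nu^\alpha$ for which $\delta_\mu(x)/\delta_{\mu'}(x)\to1$ as $x\to0$. The multiple is proportional to $a$. Lemma \ref{local} applies with $s=1+\ve$, both as stated and with $\mu$ and $\mu'$ exchanged. By Steps 1 and 2, $\sP(\lambda^2\mu')$ is regularly varying in $\lambda$, and $\lambda^{4/3}$ is negligible in comparison with it. Letting $\lambda\to\infty$ and then $\ve\to0$ gives $\gamma(\lambda)\sim\sP(\lambda^2\mu')$, which is the claim. \qed

\subsection{Proof of Corollary \ref{cor:index}}

If $\alpha\leq\frac12$, then $\delta_\mu$ and $\delta_{\nu^\alpha}$ are comparable near the origin. We apply Lemma \ref{local} in both directions, together with Steps 1 and 2 above.

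If $\alpha>\frac12$, put $\alpha'=\min\{\alpha,\frac34\}$. Near the origin, $\delta_\mu\leq C'\delta_{\nu^{\alpha'}}$. The series in Theorem \ref{theo:limits}(a) converges for $\nu^{\alpha'}$, so Lemma \ref{local} gives $\gamma(\lambda)\leq C'\lambda^{4/3}$ for large $\lambda$. The matching lower bound follows from Theorem \ref{theo:limits}(a), because some $m_k$ is positive.

The statement about \eqref{eq:dirichlet} follows from Theorems \ref{theo:main} and \ref{theo:dirichlet}. \qed

\end{document}
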